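\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\WP}{\mathsf{WP}}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{The dimension threshold for NP-hardness of the Gromov--Wasserstein
problem, with an application to Procrustes matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gromov--Wasserstein problem asks for a coupling of two measures that
distorts pairwise distances as little as possible. We study it for squared
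Euclidean distances and finitely supported measures on $\R^d$ and $\R^{d'}$,
where the dimensions are fixed and the masses are arbitrary rational numbers.
If $d,d'\ge2$, the problem is NP-complete. If one of the dimensions is one,
it can be solved exactly in quasi-polynomial time. Thus the plane is the
threshold for NP-hardness, unless NP has quasi-polynomial algorithms. The
hard instances come from unfolding a transport problem on the half-line, and
their optimal couplings are controlled by an explicit Kantorovich potential.
The algorithm rests on a bound for the number of upper vertices of an exact
region of moments. The same instances show that M\'emoli's distance, with
unsquared Euclidean distances, and the Wasserstein--Procrustes distance are
also NP-hard in the plane.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Gromov--Wasserstein distance \cite{Memoli,Sturm} compares two measures
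through the distances within their supports. It is invariant under rigid
motions and does not require a common ambient space, which explains its wide
use in shape analysis and machine learning. For Euclidean data, a standard
choice is to compare squared distances \cite{DLV}.

The problem is usually described as NP-hard. As Kravtsova \cite{Kravtsova}
observed, this description long lacked a proof. Reductions for general finite
metric spaces were given only recently \cite{BGP,Soh}. In a Euclidean space of
fixed dimension, however, the objective depends on a coupling through a
bounded number of moments. Ryner, Kronqvist and Karlsson \cite{RKK} used this
fact to design a global cutting-plane method. Soubrier et al.\ \cite{SWWD}
approximate the optimum within $\delta$ in a number of iterations that is
polynomial in $1/\delta$. On the line, monotone rearrangements were proposed
as solutions in \cite{Vayer}, but they are not always optimal \cite{BHS,DLV}.
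These works leave open whether the problem is NP-hard in any fixed dimension,
and we know of no earlier result of this kind.

We answer this question for every pair of dimensions
(Theorem~\ref{thm:main}). The problem is NP-complete for two measures in the
plane. If one measure lies on a line and the other in a space of fixed
dimension, an optimal coupling can be found by solving $2^{O(\log^4n)}$ linear
programs, where $n$ is the number of atoms. In both statements the masses are
part of the input and are written in binary. We do not prove hardness for
equal masses.

Our starting point is the work of Anzilli and Durante \cite{AD}, who
determined the exact region of Spearman's rho and arachnitude. Up to affine
changes, these coefficients are $\mathbb E[XY]$ and $\mathbb E[X^2Y^2]$ for
centered uniform variables. Their method separates signs from magnitudes by a
folding transformation, reads supporting lines of the region as transport
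problems, and locates the optimal couplings with explicit potentials. The
Gromov--Wasserstein objective is a function of the multivariate versions of
the same two moments, and we also study it through their exact region. Our
construction resembles an unfolding: the folded problem is trivial, while
the choice of signs encodes an instance of \textsc{Partition}.

Two other debts should be stated. The graph behind the construction is
essentially Zadeh's network \cite{Zadeh}. Disser and Skutella \cite{DS} used
two perturbed copies of it to encode \textsc{Partition} in the run of a flow
algorithm. For general polytopes, quadratic minimization with one concave
direction was proved NP-hard in \cite{PV}. The work here is to realize such a
problem by planar point sets, with no freedom to delete arcs or prescribe
costs. In the algorithm, the refinement of a parameter space in
logarithmically many rounds follows \cite{Gusfield,Mulmuley}.

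Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:family}
builds the unfolded measures. The main result is stated in
Section~\ref{sec:main} and extended to two related distances in
Section~\ref{sec:application}. Section~\ref{sec:conclusions} discusses its
limits. The remaining proofs are in Appendix~\ref{app}.

\section{Preliminary definitions and properties}\label{sec:prelim}

Let $\mu$ and $\nu$ be finitely supported measures on $\R^d$ and $\R^{d'}$
with the same total mass $S$. Let $\Pi(\mu,\nu)$ be the polytope of their
couplings.

\begin{definition}
For $q\in\{1,2\}$ and $\pi\in\Pi(\mu,\nu)$, put
\[
D_q(\pi)=\iint\bigl(|x-x'|^q-|y-y'|^q\bigr)^2\,d\pi(x,y)\,d\pi(x',y'),
\qquad \GW_q(\mu,\nu)=\min_\pi D_q(\pi).
\]
\end{definition}

The usual distances are roots of these quantities for $S=1$. Normalizing
the masses only divides $D_q$ by $S^2$, so we may work with integer masses.
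In that case every vertex of $\Pi(\mu,\nu)$ is an integer matrix. Since $D_q$
is invariant under translations, we may also center both measures. Put
\[
\alpha(\pi)=\int|x|^2|y|^2\,d\pi,\qquad M(\pi)=\int xy^\top d\pi ,
\]
and let $\|\cdot\|$ be the Frobenius norm. The following facts are well
known; see \cite{DLV}.

\begin{proposition}\label{prop:moments}
Both $D_1$ and $D_2$ are concave on $\Pi(\mu,\nu)$. If $\mu$ and $\nu$ are
centered, then
\begin{equation}\label{eq:moments}
D_2(\pi)=\mathrm{const}-4S\,\alpha(\pi)-8\|M(\pi)\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Only the term $-2\iint|x-x'|^q|y-y'|^q$ depends on $\pi$. For $q=2$,
expanding it gives \eqref{eq:moments}, which is concave in $\pi$. By
Schoenberg's theorem, Euclidean distances on a finite set are the squared
distances of another Euclidean configuration. This reduces concavity for
$q=1$ to the case $q=2$.
\end{proof}

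Thus $\GW_2$ is attained at a vertex of the \emph{exact region}
\[
\mathcal A=\{(\alpha(\pi),M(\pi)):\pi\in\Pi(\mu,\nu)\},
\]
a polytope of dimension at most $dd'+1$. Each supporting hyperplane of
$\mathcal A$ is found by maximizing $\int c\,d\pi$ for a suitable cost $c$.
Given $c$ and a function $\phi$ on $\supp\mu$, define
\[
\psi(y)=\max_{x}\bigl(c(x,y)-\phi(x)\bigr),\qquad
G(x,y)=\phi(x)+\psi(y)-c(x,y)\ge0 .
\]
The function $G$ is the \emph{slack}, and its zero set is the \emph{contact
set}. For every coupling,
\begin{equation}\label{eq:duality}
\int c\,d\pi=\int\phi\,d\mu+\int\psi\,d\nu-\int G\,d\pi .
\end{equation}
By Kantorovich duality, the maximum of the left-hand side over $\pi$ is the
minimum of $\int\phi\,d\mu+\int\psi\,d\nu$ over $\phi$. A minimizer is called
a \emph{Kantorovich potential}.

\section{A family of unfolded measures}\label{sec:family}

An instance of \textsc{Partition} is a list of non-negative integers
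$s_1,\dots,s_r$. It is \emph{solvable} if $\sum_k\varepsilon_ks_k=0$ for some
signs $\varepsilon_k$, and deciding this is NP-complete \cite{Karp}. After
appending a zero, we may assume that $r$ is odd. Set
\[
L=r+1,\quad B=1+\sum_ks_k,\quad H=2^{r+1}B,\quad
w_k^+=2^kB,\quad w_k^-=2^kB+s_k .
\]
The letters $\iota,\sigma,\tau$ always range over $\{+1,-1\}$. We have
\begin{equation}\label{eq:super}
\sum_{j<k}w_j^\iota\le w_k^\iota,\qquad \sum_{j\le r}w_j^\iota\le H .
\end{equation}

\subsection{The points and the potential}

On the half-line, consider the cost $st$ between integers $s$ and
half-integers $t$. For the potential $s^2/2$, the point $k+\frac12$ is in
contact with $k$ and $k+1$, so the contact set is a path. We unfold this path
by attaching signs to its points and using the two axes of the plane in turn.

Let $v_k=e_1$ for even $k$ and $v_k=e_2$ for odd $k$, and let
$0<\eta\le1/(8L^2)$. We take two copies of the unfolded path, indexed by
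$\iota$, and two points that join them:
\begin{align*}
x^\iota_{k,\sigma}&=\iota Le_2+\sigma k\,v_k, &&1\le k\le L,\\
y^\iota_{k,\sigma,\tau}&=\iota e_2+\eta\bigl(k+\tfrac12\bigr)
(\sigma v_k+\tau v_{k+1}), &&1\le k\le r,\\
y_\sigma&=\sigma e_1 .
\end{align*}

\begin{lemma}\label{lem:contact}
Let $c(x,y)=\langle x,y\rangle$, and let
$\phi(x)=|\langle x,e_2\rangle|+\eta k^2/2$ for $x=x^\iota_{k,\sigma}$. Then
each $y$-point is in contact with exactly two $x$-points, its
\emph{partners}:
\[
y^\iota_{k,\sigma,\tau}\ \text{with}\ x^\iota_{k,\sigma}\ \text{and}\
x^\iota_{k+1,\tau},
\qquad
y_\sigma\ \text{with}\ x^+_{L,\sigma}\ \text{and}\ x^-_{L,\sigma}.
\]
Off the contact set, $G\ge\eta$.
\end{lemma}

\begin{proof}
Write $y=y^\iota_{k,\sigma,\tau}=\iota e_2+\eta u$ and
$x=x^{\iota'}_{j,\sigma'}=(x_1,x_2)$. Then $\iota'x_2\ge1$ and
\[
\langle x,y\rangle-\phi(x)
=(\iota x_2-|x_2|)+\eta\bigl(\langle x,u\rangle-j^2/2\bigr).
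\]
The second summand has absolute value at most $4\eta L^2\le\frac12$. The first
is $0$ if $\iota'=\iota$ and at most $-2$ otherwise. Hence $G\ge1$ when
$\iota'\ne\iota$. If $\iota'=\iota$, the second summand is, up to a term
independent of $x$,
\[
\eta\bigl(\pm j(k+\tfrac12)-j^2/2\bigr),
\]
with the plus sign exactly when $\langle\sigma'v_j,u\rangle>0$. This is
maximal for the plus sign and $j\in\{k,k+1\}$. Every other choice loses at
least $\eta$.

For $y=y_\sigma$ we must maximize $\sigma x_1-|x_2|-\eta j^2/2$. The quantity
$\sigma x_1-|x_2|$ vanishes at $x^\pm_{L,\sigma}=(\sigma L,\pm L)$ and is at
most $-1$ at all other points, while $\eta j^2/2\le\frac1{16}$.
\end{proof}

\subsection{The masses}

We define a measure $\gamma^0$ on the contact set. Each $y_\sigma$ shares mass
$2H$ with each of its partners. The point $y^\iota_{k,\sigma,\tau}$ shares
with $x^\iota_{k,\sigma}$ and $x^\iota_{k+1,\tau}$ the respective masses
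\[
(2H,\,w^\iota_k)\quad\text{if }\sigma=+1,\qquad
(w^\iota_k,\,2H)\quad\text{if }\sigma=-1 .
\]
Let $\mu_0$ and $\nu_0$ be the marginals of $\gamma^0$, and let $R$ be their
total mass. Let $\F$ be the set of couplings supported on the contact set. By
\eqref{eq:duality}, $\F$ is the face of $\Pi(\mu_0,\nu_0)$ on which
$\int\langle x,y\rangle\,d\gamma$ is maximal. We regard couplings as matrices
indexed by the labels of the points, so that the points can be moved later.

\begin{proposition}\label{prop:face}
There are affine functions $\zeta^\iota_1,\dots,\zeta^\iota_L$ and $z$ on $\F$
with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item They take values in $\frac12\mathbb Z$ at the vertices of $\F$, and
\begin{equation}\label{eq:fold}
\zeta^\iota_1=0,\qquad \zeta^\iota_L=\iota z,\qquad
|\zeta^\iota_{k+1}|\le\zeta^\iota_k+w^\iota_k\quad(1\le k\le r).
\end{equation}
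\item Every solution of \eqref{eq:fold} comes from some $\gamma\in\F$.
\item If the points are placed at their positions for $\eta=0$, then
$\gamma\in\F$ becomes the measure
\begin{equation}\label{eq:collapse}
\gamma^0+2z\sum_{\iota,\sigma}\iota\sigma
\bigl(\delta_{((\sigma L,\iota L),\,\iota e_2)}
-\delta_{((\sigma L,\iota L),\,\sigma e_1)}\bigr).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\iota$ and omit it. Let $g_k(\sigma,\tau)$ be the mass that
$y_{k,\sigma,\tau}$ shifts from $x_{k,\sigma}$ to $x_{k+1,\tau}$, relative to
$\gamma^0$. The two entries involved are non-negative if and only if
\begin{equation}\label{eq:bounds}
-w_k\le\sigma g_k(\sigma,\tau)\le2H .
\end{equation}
Write $g_k(\sigma,\tau)=c_k+\sigma\zeta_k+\tau\zeta'_{k+1}+\sigma\tau h_k$.
The point $x_{k,\sigma}$ loses $2c_k+2\sigma\zeta_k$ through $g_k$ and gains
$2c_{k-1}+2\sigma\zeta'_k$ through $g_{k-1}$. Its mass is therefore preserved
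for all $k\le r$ exactly when all $c_k$ vanish, $\zeta_1=0$, and
$\zeta'_k=\zeta_k$ for $2\le k\le r$. Put $\zeta_L=\zeta'_L$.

The point $x^\iota_{L,\sigma}$ gains $2\sigma\zeta^\iota_L$, and it must
receive that much less from $y_\sigma$. The mass of $y_\sigma$ is preserved
exactly when $\zeta^+_L+\zeta^-_L=0$. With $z=\zeta_L^+$, this gives the
equalities in \eqref{eq:fold} and also (iii). Averaging the left inequality
of \eqref{eq:bounds} over $(\sigma,\tau)$ and $(-\sigma,-\tau)$ gives
$\zeta_k+\sigma\tau\zeta_{k+1}\ge-w_k$. At a vertex each $2\zeta_k$ is a sum
of two integers. This proves (i).

For (ii), take $h_k=0$. By \eqref{eq:super} and \eqref{eq:fold},
$|\zeta_k|\le H$ for all $k$. Hence \eqref{eq:bounds} holds, and the entries
of $y_\pm$ are non-negative.
\end{proof}

\subsection{A concave function on the optimal face}

For $\gamma\in\F$, define
\[
\Lambda(\gamma)=\sum_\iota\sum_{k=1}^r
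\Bigl[(\zeta^\iota_k+w^\iota_k)^2-(\zeta^\iota_{k+1})^2\Bigr].
\]

\begin{proposition}\label{prop:partition}
The function $\Lambda+2z^2$ is affine on $\F$. If the instance is solvable,
then $\Lambda=0$ at some vertex of $\F$. Otherwise $\Lambda\ge\frac14$ at
every vertex.
\end{proposition}

\begin{proof}
The squares telescope, so that
$\Lambda=\sum_{\iota,k}\bigl(2w^\iota_k\zeta^\iota_k+(w^\iota_k)^2\bigr)-2z^2$.
In particular, $\Lambda$ is concave and attains its minimum at a vertex. At
every vertex, $\Lambda\in\frac14\mathbb Z$. By \eqref{eq:fold}, each bracket
in its definition is non-negative. It remains to show that $\Lambda$ has a
zero if and only if the instance is solvable.

If $\Lambda=0$, then $\zeta^\iota_{k+1}=\pm(\zeta^\iota_k+w^\iota_k)$ for all
$k$ and $\iota$. Hence
$z=\sum_k\varepsilon_kw_k^+=\sum_k\varepsilon'_kw^-_k$ for suitable signs. It
follows that $B$ divides $\sum_k\varepsilon'_ks_k$, and so this sum is zero.

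Conversely, let $\sum_k\varepsilon_ks_k=0$. Put
\[
z=\sum_k\varepsilon_kw_k^+=\sum_k\varepsilon_kw_k^-,\qquad
\zeta_L^\iota=\iota z,\qquad
\zeta^\iota_k=\varepsilon_k\sum_{j<k}\varepsilon_jw_j^\iota\quad(k\le r).
\]
Then $|\zeta^\iota_{k+1}|=|\zeta^\iota_k+w^\iota_k|$, and
$\zeta^\iota_k+w^\iota_k\ge0$ by \eqref{eq:super}.
Proposition~\ref{prop:face}(ii) gives a coupling with $\Lambda=0$.
\end{proof}

\begin{remark}
At a zero of $\Lambda$ we have $\zeta_k=|\zeta_{k+1}|-w_k$, so the coupling
folds the number $z$ once at each level. If all $s_k$ vanish, the projection
of $\F$ by $(z,\Lambda+2z^2)$ lies above a parabola and touches it at $2^r$
points. Thus $O(r)$ atoms produce a polygon with at least $2^r$ vertices.
\end{remark}

\section{The dimension threshold and the main result}\label{sec:main}

Let $\textsc{GW}(d,d')$ be the following decision problem. The input consists
of probability measures $\mu$ on $\R^d$ and $\nu$ on $\R^{d'}$, with $n$ atoms
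in total, and a threshold $\beta$. Coordinates, masses and threshold are
rational numbers written in binary. The question is whether
$\GW_2(\mu,\nu)\le\beta$.

\begin{theorem}\label{thm:main}
Fix $d,d'\ge1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\min\{d,d'\}\ge2$, then $\textsc{GW}(d,d')$ is NP-complete.
\item If $\min\{d,d'\}=1$, then $\GW_2(\mu,\nu)$ and an optimal coupling can
be computed exactly in time $2^{O(\log^4n)}$ times a polynomial in the input
length.
\end{enumerate}
Consequently, unless every problem in NP can be solved in quasi-polynomial
time, $\textsc{GW}(d,d')$ is NP-hard if and only if $d,d'\ge2$.
\end{theorem}

The reduction for (a) uses $O(r)$ atoms, and it separates solvable from
unsolvable instances by a gap of $H^{-O(1)}$. Under the Exponential Time
Hypothesis, \textsc{Partition} cannot be solved in time $2^{o(r)}$ times a
polynomial. This follows from the sparsification lemma \cite{IPZ} and the
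standard reduction from 3-SAT. We obtain two further consequences.

\begin{corollary}\label{cor:precision}
For measures in the plane, the following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Unless $\mathrm P=\mathrm{NP}$, no algorithm approximates $\GW_2$ within
$\delta$ in time polynomial in the input length and $\log(1/\delta)$.
\item Under the Exponential Time Hypothesis, no algorithm computes $\GW_2$ in
time $2^{o(n)}$ times a polynomial in the input length.
\end{enumerate}
\end{corollary}

\section{M\'emoli's distance and Procrustes matching}\label{sec:application}

The construction does not depend on the particular form of
\eqref{eq:moments}. It also applies to $\GW_1$, which corresponds to the
original $L^2$ distance of \cite{Memoli}. Another example is the
Wasserstein--Procrustes problem, or optimal transport up to rigid motions
(see, e.g., \cite{GJB}):
\[
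D_P(\pi)=\min_U\int|Ux-y|^2\,d\pi,\qquad \WP(\mu,\nu)=\min_\pi D_P(\pi).
\]
Here $U$ ranges over the isometries of the plane. As a minimum of linear
functions, $D_P$ is concave.

\begin{theorem}\label{thm:others}
For finitely supported probability measures in the plane with rational data,
it is NP-hard to decide whether $\GW_1(\mu,\nu)\le\beta$. It is also NP-hard
to decide whether $\WP(\mu,\nu)\le\beta$.
\end{theorem}

After centering, an isometry of the plane is described by one angle and an
orientation. For a fixed isometry, the problem $\WP$ is a linear program. The
optimization over this single angle is therefore already NP-hard.

\section{Concluding remarks}\label{sec:conclusions}

The two parts of Theorem~\ref{thm:main} reflect a geometric difference. A
point of the plane can be unfolded with two independent signs. This permits
an arbitrarily long chain of foldings, each of which doubles the number of
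relevant couplings. For a measure on the line, the points $(x,x^2)$ are in
convex position, and every potential can be split along a triangle.

Our hard instances have masses of exponentially different sizes. Whether
$\GW_2$ is NP-hard in the plane for equal masses is not decided here. In that
case $\mathcal A$ is a low-dimensional projection of the Birkhoff polytope, so
the question is tied to the problem of counting the vertices of such
projections \cite{HY}. We also do not know whether part (b) can be improved to
polynomial time when the second measure lies in the plane.

\appendix
\section{Proof of the main result}\label{app}

Sections~\ref{app:perturb}--\ref{app:hard} prove Theorem~\ref{thm:main}(a)
and Theorem~\ref{thm:others}. There, $C$ denotes positive quantities that are
bounded by an absolute power of $H$ and do not depend on the parameters
$\eta,t,\epsilon,K$. The remaining sections prove Theorem~\ref{thm:main}(b).

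\subsection{Perturbation of the unfolded measures}\label{app:perturb}

Suppose that the $y$-points are moved to arbitrary positions in the disc of
radius $3$. Let $x^\circ$ and $y^\circ$ denote the positions after each of the
two measures is centered. For $\gamma\in\Pi(\mu_0,\nu_0)$, put
$\Sigma=\int x^\circ(y^\circ)^\top d\gamma$ and
\begin{align*}
Q_2&=4\|\Sigma\|^2+82R\int|x^\circ|^2|y^\circ|^2\,d\gamma,\\
Q_1&=\iint|x-x'|\,|y-y'|\,d\gamma\,d\gamma,\\
Q_P&=(\tr\Sigma)^2+(\Sigma_{12}-\Sigma_{21})^2 .
\end{align*}
Each of these is bounded by $C$ and is $C$-Lipschitz in the positions.

\begin{lemma}\label{lem:perturb}
There is an absolute constant $c$ with the following property. Let
$Q\in\{Q_1,Q_2,Q_P\}$, and let $0<t\le H^{-c}$ be rational. One can compute in
polynomial time rational positions of the $y$-points and a rational number
$J_0$ such that the maximum of
\[
J=\tr\Sigma+tQ
\]
over the vertices of $\Pi(\mu_0,\nu_0)$ is at least $J_0+t/32$ if the instance
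is solvable, and at most $J_0-t/32$ otherwise.
\end{lemma}

\begin{proof}
\emph{Step 1: the positions for $\eta=0$.} By \eqref{eq:collapse}, at these
positions the restriction of $Q$ to $\F$ is a quadratic polynomial $\rho(z)$.
Let $\rho_2$ be its leading coefficient. The second term of
\eqref{eq:collapse} contributes $8Lz(e_1e_2^\top-e_2e_1^\top)$ to $\Sigma$.
Hence $\rho_2=512L^2$ for $Q_2$ and $\rho_2=256L^2$ for $Q_P$.

For $Q_1$, the sum in \eqref{eq:collapse} attaches to each of the points
$\pm e_1,\pm e_2$ a difference of two Dirac masses. These four differences are
the consistently oriented sides of a square of side $2L$. Under the kernel
$|x-x'|$, adjacent sides pair to $2L(2-\sqrt2)$ and opposite sides pair to
$4L(\sqrt2-1)$. Therefore
\[
\rho_2=4\bigl[8\sqrt2\cdot2L(2-\sqrt2)+8\cdot4L(\sqrt2-1)\bigr]
=256(\sqrt2-1)L .
\]
In all three cases $\rho_2\ge1$.

\emph{Step 2: the displacements.} By Proposition~\ref{prop:partition},
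$\rho(z)+\frac{\rho_2}2\Lambda$ is affine on $\F$. Round its coefficients to
obtain a rational affine function $\ell$ with
\[
\bigl|\ell+\rho(z)+\tfrac{\rho_2}2\Lambda\bigr|\le\tfrac1{100}
\qquad\text{on }\F .
\]
Let $x_y,x'_y$ be the partners of $y$. On $\F$ we can write
$\ell=\mathrm{const}+\sum_y\kappa_y\,\gamma(x_y,y)$ with $|\kappa_y|\le C$. Put
\[
d_y=\kappa_y\frac{x_y-x'_y}{|x_y-x'_y|^2}.
\]
Then $\int\langle x,d_y\rangle\,d\gamma=\ell(\gamma)+\ell_0$ on $\F$, where
$\ell_0$ is a rational constant and $|d_y|,|\ell_0|\le C$.

\emph{Step 3: the gap.} Move each point $y$ of Section~\ref{sec:family} to
$y+td_y$. Centering changes $\int\langle x,y+td_y\rangle\,d\gamma$ only by a
constant. By \eqref{eq:duality}, there is a computable rational $J_1$ such
that, for all couplings,
\[
J=J_1-\int G\,d\gamma
+t\Bigl(\int\langle x,d_y\rangle\,d\gamma-\ell_0+Q\Bigr),
\]
where $G$ is the slack of Lemma~\ref{lem:contact}. A vertex outside $\F$ puts
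mass at least $1$ off the contact set, so it satisfies $J\le J_1-\eta+Ct$. On
$\F$,
\[
\bigl|J-J_1+t\tfrac{\rho_2}2\Lambda\bigr|
\le t\bigl(\tfrac1{100}+C(\eta+t)\bigr).
\]
Choose $\eta$ as a sufficiently large negative power of $H$, and then choose
$c$ large. The last bound is then at most $t/32$, and $J\le J_1-t$ at the
vertices outside $\F$. By Proposition~\ref{prop:partition}, the maximum is at
least $J_1-t/32$ in the solvable case and at most $J_1-3t/32$ otherwise. Take
$J_0=J_1-t/16$.
\end{proof}

\subsection{Four anchor points}

Consider the points $p_i$ and the integers $m_i$ given by
\[
(p_1,\dots,p_4)=\bigl((2,0),(-18,0),(0,3),(0,-12)\bigr),\qquad
(m_1,\dots,m_4)=(9,1,8,2).
\]
They satisfy
\begin{equation}\label{eq:anchors}
\sum_im_ip_i=0,\qquad\sum_im_ip_ip_i^\top=360\,I,\qquad
\sum_im_i\frac{p_ip_i^\top}{|p_i|^2}=10\,I .
\end{equation}
Let $K>R$ be an integer and $0<\epsilon\le1/(8L)$. Let $\mu$ consist of the
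masses $Km_i$ at the points $p_i$ and of the masses of $\mu_0$ at the points
$\epsilon x^\circ$. Define $\nu$ in the same way from $\nu_0$. Both measures
are centered. For $\gamma\in\Pi(\mu_0,\nu_0)$, let $\pi_\gamma$ be the
coupling that matches each $p_i$ with itself and equals $\gamma$ on the other
points.

\begin{lemma}\label{lem:anchors}
If $\epsilon\le1/(CK^2)$, then each of $D_1,D_2,D_P$ attains its minimum at
$\pi_\gamma$ for some vertex $\gamma$ of $\Pi(\mu_0,\nu_0)$.
\end{lemma}

\begin{proof}
By concavity, the minimum is attained at a vertex $\pi$, which is an integer
matrix. Move all the points $\epsilon x^\circ$ and $\epsilon y^\circ$ to the
origin. This changes each of the three objectives by at most $CK^2\epsilon$.
It turns $\pi$ into an integer coupling $\bar\pi$ of a five-point measure with
itself.

The five masses are distinct. If the support of $\bar\pi$ preserves all
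distances, then it is the graph of a mass-preserving bijection, and hence of
the identity. Otherwise the objective of $\bar\pi$ is at least an absolute
constant $\kappa>0$. Indeed, there are finitely many possible supports, and
all nonzero entries are at least $1$. On the other hand, every $\pi_\gamma$
has objective at most $CK^2\epsilon$. For small $\epsilon$, therefore,
$\bar\pi$ is the identity and $\pi=\pi_\gamma$. The coupling $\gamma$ is a
vertex because $\pi$ is one.
\end{proof}

\subsection{Completion of the hardness proofs}\label{app:hard}

\begin{proof}[Proof of Theorems~\ref{thm:main}(a) and~\ref{thm:others}]
We express each objective through the function $J$ of
Lemma~\ref{lem:perturb}. Below, ``const'' does not depend on $\gamma$. By
\eqref{eq:anchors}, $M(\pi_\gamma)=360K\,I+\epsilon^2\Sigma$.

\medskip\noindent\emph{The objective $D_2$.} Take $K=2R$, so that $S=41R$.
Then \eqref{eq:moments} gives
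\[
D_2(\pi_\gamma)=\mathrm{const}-5760K\epsilon^2\,(\tr\Sigma+tQ_2),
\qquad t=\frac{\epsilon^2}{2880K}.
\]

\noindent\emph{The objective $D_P$.} Take $K=2R$ again. For centered measures,
$D_P$ equals a constant minus twice the sum of the singular values of $M$. For
small $\epsilon$ we have $\det M>0$, and the square of this sum is
$(\tr M)^2+(M_{12}-M_{21})^2$. Hence
\[
D_P(\pi_\gamma)=\mathrm{const}
-2\sqrt{(720K)^2+1440K\epsilon^2\,(\tr\Sigma+tQ_P)},
\qquad t=\frac{\epsilon^2}{1440K}.
\]
In both cases, let $\epsilon$ be a negative power of $H$ small enough for
Lemmas~\ref{lem:perturb} and~\ref{lem:anchors} to apply.

\medskip\noindent\emph{The objective $D_1$.} Here
\[
D_1(\pi_\gamma)=\mathrm{const}
-4K\sum_im_i\int|p_i-\epsilon x^\circ|\,|p_i-\epsilon y^\circ|\,d\gamma
-2\epsilon^2Q_1 .
\]
Subtracting $|p_i|$ from both factors changes the integral by a constant.
Moreover,
$|p_i-\epsilon x^\circ|-|p_i|
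=-\epsilon\langle p_i,x^\circ\rangle/|p_i|+O(C\epsilon^2)$, and likewise for
$y^\circ$. By \eqref{eq:anchors},
\[
D_1(\pi_\gamma)=\mathrm{const}
-40K\epsilon^2\bigl(\tr\Sigma+tQ_1+O(C\epsilon)\bigr),\qquad t=\frac1{20K}.
\]
First let $K$ be a power of $H$ large enough for Lemma~\ref{lem:perturb}. Then
let $\epsilon$ be a negative power of $H$ such that Lemma~\ref{lem:anchors}
applies and the error term is at most $t/64$.

\medskip
In all three cases, use the positions given by Lemma~\ref{lem:perturb}. The
two lemmas place the minimum on one side or the other of an explicit number,
according to whether the instance is solvable, at a distance of at least
$H^{-O(1)}$. A rational approximation of this number serves as the threshold.
All data have polynomial length, also after the masses are normalized. This
proves NP-hardness in the plane.

Embedding the plane in $\R^d$ and $\R^{d'}$ does not change $\GW_2$. Finally,
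$\textsc{GW}(d,d')$ belongs to NP, because an optimal vertex of
$\Pi(\mu,\nu)$ is a certificate of polynomial length.
\end{proof}

\subsection{Splitting a potential on the line}

From now on, $\mu$ and $\nu$ are centered probability measures on $\R$ and
$\R^d$. After adding atoms of mass zero, we may assume that $\mu$ has at least
three atoms. For $\lambda\in\R^d$, consider the supporting cost
$f_y(x)=|y|^2x^2+\langle\lambda,y\rangle x$ and its optimal value
\[
V(\lambda)=\max_\pi\bigl(\alpha(\pi)+\langle\lambda,M(\pi)\rangle\bigr).
\]
We shall bound the number of affine pieces of the convex function $V$.

We view a set $Z$ of at least two atoms of $\mu$ as the convex polygon with
vertices $(x,x^2)$, $x\in Z$. Its sides are oriented cyclically, and a
two-point set has two opposite sides. For a side $e$ from $x$ to $x'$, let
$\Delta_e\phi=\phi(x')-\phi(x)$.

A \emph{subproblem} consists of such a set $Z$, a vector $a\in\R^Z$ with sum
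$1$ (negative entries are allowed), and a set $E$ of \emph{marked} sides. With
$u_y=f_y-\phi$, put
\[
\Psi(\phi)=\langle a,\phi\rangle+\sum_y\nu(y)\max_Zu_y,\qquad
g(p)=\min\{\Psi(\phi):\Delta_e\phi=p_e\text{ for all }e\in E\}.
\]
We require that the convex piecewise affine function $g$ be finite. If all
sides are marked, the $p_e$ sum to zero, and we regard $g$ as a function of
all but one of them. Adding a constant to $\phi$ does not change $\Psi$. By
duality, $V(\lambda)$ is the value of the \emph{root} subproblem, in which $Z$
contains all atoms, $a=\mu$ and $E=\varnothing$.

A triangle $T\subseteq Z$ cuts off three polygons $Z_1,Z_2,Z_3$, some of which
may have two points. Each $Z_i$ has one new side $r_i$ along $T$, and its
other sides are sides of $Z$. Up to additive constants, a function on $Z$ is
the same as three functions on the $Z_i$ whose increments
$q_i=\Delta_{r_i}\phi$ sum to zero.

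\begin{lemma}\label{lem:split}
For every triangle $T\subseteq Z$ and every map $\theta:\supp\nu\to T$,
\begin{equation}\label{eq:split}
\Psi(\phi)\le\Psi_1(\phi|_{Z_1})+\Psi_2(\phi|_{Z_2})+\Psi_3(\phi|_{Z_3})
+\kappa(\lambda).
\end{equation}
Here $\kappa$ is affine, and $\Psi_i$ has the same form as $\Psi$, with a
vector $a_i\in\R^{Z_i}$ that depends only on $a,T,\theta$.

If $|Z|\ge3$, then for every $\phi$ there is a triangulation of $Z$ such that
equality holds for each of its triangles $T$, with $\theta(y)$ the leftmost
minimizer of $u_y$ on $T$.
\end{lemma}

\begin{proof}
Fix $y$ and write $u=u_y$. Let $A_i=\max_{Z_i}u$, and let $b_i\le A_i$ be the
maximum of $u$ at the two ends of $r_i$. Then
\begin{equation}\label{eq:max}
\max_Zu\le\max_Tu+\sum_i(A_i-b_i)=\sum_iA_i+\min_Tu-\sum_{x\in T}u(x).
\end{equation}
Replace $\min_Tu$ by $u(\theta(y))$, integrate with respect to $\nu$, and add
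$\langle a,\phi\rangle$. The part of the result that is linear in $\phi$ has
coefficients with sum $3$. Since the $Z_i$ meet pairwise, these coefficients
can be split, by additions and subtractions, into vectors $a_i\in\R^{Z_i}$
with sum $1$. This gives \eqref{eq:split}.

Given $\phi$, project the lower convex hull of the points $(x,x^2,\phi(x))$
onto the polygon, and refine the resulting subdivision to a triangulation.
Since $f_y$ is linear in $(x,x^2)$, each $u_y$ extends to a concave function
on the polygon that is affine on every triangle.

Let $T$ be one of these triangles, and suppose that $A_1>b_1$. The segment
from a maximizer in $Z_1$ to any vertex outside $Z_1$ crosses $r_1$. By
concavity, $u\le b_1$ on $Z_2\cup Z_3$. In particular $\max_Tu=b_1$ and
$A_2,A_3<A_1$. By symmetry, it follows that $A_i>b_i$ for at most one $i$. In
every case, \eqref{eq:max} is an equality.
\end{proof}

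The leftmost minimizers on $T$ are determined by the three sets
$\{y:u_y(x)\le u_y(x')\}$ with $x<x'$ in $T$. Each of these is an initial
segment for the order of the numbers $f_y(x)-f_y(x')$. We call $\theta$
\emph{admissible} if it is determined in this way by three initial segments.
There are at most $P=(n+1)^6$ pairs $(T,\theta)$ with $\theta$ admissible.
They depend on $\lambda$ only through these orders.

Let $E_i$ be the set of marked sides of $Z$ that belong to $Z_i$. Let $g_i$ be
the value function of $\Psi_i$ with marked sides $E_i\cup\{r_i\}$. It is
finite, by \eqref{eq:split} and the finiteness of $g$.

\subsection{The number of slopes of a subproblem}

In this section $\lambda$ is fixed. A \emph{slope} of $g$ is the gradient of
one of its affine pieces.

\begin{lemma}\label{lem:one}
If one side is marked, then $g$ has at most $n^3+1$ slopes.
\end{lemma}

\begin{proof}
Let $e$ be the marked side. Write $\phi\preceq\phi'$ if
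$\Delta_f\phi\le\Delta_f\phi'$ for all sides $f\ne e$. We claim that, if
$\phi$ is optimal at $p$ and $p'<p$, then some $\phi'\succeq\phi$ is optimal
at $p'$.

We use induction on $|Z|$, the case $|Z|=2$ being clear. Modulo constants, the
functions $\phi''\succeq\phi$ that are optimal at some $p''\in[p',p]$ form a
compact set. Consider one with the least $p''$. To see that $p''=p'$, it is
enough to show that, from any optimal function, we can move monotonically to
an optimal function at \emph{some} smaller parameter.

So let $\phi$ be optimal at $p$. Join it to an optimal function at a slightly
smaller parameter, so that $g$ is affine in between. The whole segment is then
optimal. By Lemma~\ref{lem:split}, at each of its points \eqref{eq:split} is
an equality for some $(T,\theta)$ such that $e$ is a side of $T$. One such
pair occurs at points arbitrarily close to $\phi$. It therefore gives equality
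both at $\phi$ and at a point with parameter $p''<p$.

Let $Z_3$ be the two-point polygon at $e$. For $s\in\{p,p''\}$, every
minimizer of the right-hand side of \eqref{eq:split} with $\Delta_e\phi=s$ is
optimal for $\Psi$. Finding these minimizers amounts to minimizing
$g_1(q_1)+g_2(q_2)$ subject to $q_1+q_2=s$. Let $(q_1,q_2)$ be the solution
given by $\phi$, and let $(q_1'',q_2'')$ be a closest solution for $s=p''$.

If $q''_1>q_1$, then $q_2''<q_2$. Move the two solutions slightly towards each
other, keeping their coordinate sums fixed. By convexity, the sum of their
values does not increase. Both therefore remain solutions, contradicting the
choice of $(q_1'',q_2'')$. Thus $q_1''\le q_1$, and likewise $q_2''\le q_2$.
The induction hypothesis for $Z_1$ and $Z_2$ now proves the claim.

Choose one parameter inside each interval of linearity of $g$. The claim gives
a $\preceq$-chain of optimal functions at these parameters. Along the chain,
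each difference $\phi(x)-\phi(x')$ is monotone. The sign of
$u_y(x)-u_y(x')$ thus changes at most twice, which gives at most $n^3$ changes
in total. These signs determine $\partial\Psi(\phi)$. They therefore determine
the slope, which is the unique $t$ with $t\Delta_e\in\partial\Psi(\phi)$.
\end{proof}

\begin{lemma}\label{lem:many}
If $k\ge1$ sides are marked, then $g$ has at most $P^{3k-2}$ slopes.
\end{lemma}

\begin{proof}
We use induction on $k$, starting from Lemma~\ref{lem:one}. Let $k\ge2$. We
may assume that some side is unmarked. Let $\mathbb K$ be the countable field
generated by $a$, the masses of $\nu$ and the numbers $f_y(x)$. Call a vector
\emph{generic} if its coordinates and $1$ are linearly independent over
$\mathbb K$. A piecewise affine function defined over $\mathbb K$ is affine
near every generic point, and each of its slopes occurs at such a point.

Let $p$ be generic, let $t=\nabla g(p)$, and let $\phi$ be optimal at $p$.
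Then $\phi$ minimizes $\Psi-\sum_{e\in E}t_e\Delta_e$ without constraints.
Take the triangulation of Lemma~\ref{lem:split} and two marked sides $e,e'$.
Consider the chain of adjacent triangles that joins $e$ to $e'$. Their union
is bounded by $e$, $e'$ and one further side $r$ of each triangle. The
increments of $\phi$ around this boundary sum to zero.

Suppose that each increment $\Delta_r\phi$ were a $\mathbb K$-linear
combination of $1$ and the $p_f$ with $f\ne e,e'$. Then the same would hold
for $p_e+p_{e'}$, contrary to genericity. Choose a triangle $T$ of the chain
whose further side does not have this property. Number the parts so that
$e\in E_1$, $e'\in E_2$, and the further side is $r_3$. Choose an admissible
$\theta$ that gives equality in \eqref{eq:split} at $\phi$.

Let $p_i,t_i$ be the restrictions of $p,t$ to $E_i$, and let $k_i=|E_i|$. The
vector $(p_3,q_3)$ is generic. Hence $g_3$ is affine near it, with a slope
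$(t_3',\omega)$ whose entries lie in $\mathbb K$.

The function $\phi$ also minimizes
$\Psi_1+\Psi_2+\Psi_3-\sum_et_e\Delta_e$. Minimize first over the function on
$Z_3$, with $p_3$ and $q_3$ given, and substitute $q_3=-q_1-q_2$. It follows
that $(\phi|_{Z_1},\phi|_{Z_2},p_3)$ is a local minimizer of
\[
\sum_{i=1}^2\Bigl(\Psi_i-\omega\Delta_{r_i}-\sum_{e\in E_i}t_e\Delta_e\Bigr)
+\langle t_3'-t_3,p_3\rangle .
\]
The three variables are now independent, and the expression is convex. Hence
$t_3=t_3'$. For $i=1,2$, the vector $t_i$ is a subgradient at $p_i$ of the
value function of $\Psi_i-\omega\Delta_{r_i}$ with marked sides $E_i$. This is
a subproblem defined over $\mathbb K$, and $p_i$ is generic. Thus $t_i$ is one
of its slopes.

Consequently, $t$ is determined by $(T,\theta)$, by a slope of $g_3$, and by
one slope of each of the two resulting subproblems. The numbers $k_1$, $k_2$
and $k_3+1$ lie between $1$ and $k-1$. The number of choices is therefore at
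most
\[
P\cdot P^{3(k_3+1)-2}\cdot P^{3k_1-2}\cdot P^{3k_2-2}=P^{3k-2}.\qedhere
\]
\end{proof}

\subsection{The upper boundary of the exact region}

\begin{proposition}\label{prop:pieces}
The function $V$ has at most $n^{O(d\log^3n)}$ affine pieces.
\end{proposition}

\begin{proof}
\emph{Step 1: a shallow recursion.} Call $T$ \emph{balanced} if each $Z_i$
contains at most half of the sides of $Z$. Every triangulation has a balanced
triangle, namely a centroid of its dual tree. Starting from the root, split
each subproblem with $|Z|\ge3$ along all balanced $T$ and all admissible
$\theta$. Lemma~\ref{lem:split} gives
\begin{equation}\label{eq:recursion}
g(p)=\min_{T,\theta}\Bigl[\kappa(\lambda)
+\min_{q_1+q_2+q_3=0}\ \sum_{i=1}^3g_i(p_i,q_i)\Bigr].
\end{equation}
If all sides of $Z_i$ are marked, then $q_i$ is determined by $p_i$ in this
formula.

Since $|Z_i|-2\le(|Z|-2)/2$, the recursion has depth $O(\log n)$. It contains
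$n^{O(\log n)}$ subproblems, each with $O(\log n)$ marked sides. By
Lemma~\ref{lem:many}, for each fixed $\lambda$ every one of them has at most
$W=n^{O(\log n)}$ slopes.

\emph{Step 2: the initial cells.} Cut $\R^d$ by $O(n^4)$ hyperplanes into
relatively open cells on which all the orders of the numbers $f_y(x)-f_y(x')$
are constant. On each cell the list of subproblems is fixed. Moreover, every
subproblem with $|Z|=2$ is there the maximum of at most $n+1$ functions that
are jointly affine in $(p,\lambda)$.

\emph{Step 3: one refinement.} Suppose that, on some cell, each $g_i$ in
\eqref{eq:recursion} is the maximum of at most $W$ jointly affine functions.
Their sum is a maximum of at most $W^3$ such functions. Fourier--Motzkin
elimination of at most two variables writes each bracket as a maximum of at
most $W^{12}$ jointly affine functions. Let $\mathcal L$ be the list of all
these functions, so that $|\mathcal L|\le PW^{12}$.

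For fixed $\lambda$, consider the sign vectors taken by the pairwise
differences of members of $\mathcal L$ as $p$ varies. By the theorem of the
alternative, the set of these sign vectors is determined by the signs of the
minimal linear combinations of differences in which $p$ cancels. Such a
combination has at most $|E|+1$ terms and is an affine function of $\lambda$.
Up to scaling, there are $n^{O(\log^2n)}$ of them. Subdivide the cell
according to their signs.

A sign vector determines whether its region in $p$-space has full dimension.
By \eqref{eq:recursion}, it also determines a member of $\mathcal L$ that
equals $g$ on that region. On each new cell, therefore, the same members of
$\mathcal L$ give the pieces of $g$ for all $\lambda$. Keep one member for
each slope. By convexity in $p$, the function $g$ is the maximum of these at
most $W$ members.

\emph{Step 4: counting.} Apply Step~3 simultaneously to all subproblems of one
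depth, beginning with the deepest. Each round cuts each cell by
$n^{O(\log^2n)}$ hyperplanes, and hence into $n^{O(d\log^2n)}$ cells. After
$O(\log n)$ rounds we reach the root, and $V$ is affine on every cell.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By \eqref{eq:moments}, we must maximize $\alpha+2|M|^2$. Let $\Omega$ be a
rational cube in $\R^d$ that contains $4M(\pi)$ for all $\pi$. Then
\begin{equation}\label{eq:legendre}
\max_\pi\bigl(\alpha+2|M|^2\bigr)
=\max_{\lambda\in\Omega}\bigl(V(\lambda)-|\lambda|^2/8\bigr).
\end{equation}
Maintain a list of vertices of $\Pi(\mu,\nu)$, starting with any one of them.
Let $V'\le V$ be the maximum of the corresponding functions
$\alpha+\langle\lambda,M\rangle$. Compute the vertices of the subdivision of
$\Omega$ into domains of linearity of $V'$, and evaluate $V$ at each of them
by linear programming.

If $V>V'$ at some such $\lambda$, add to the list an optimal vertex coupling
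for $\lambda$ whose vector $M$ is lexicographically largest. This vector is an
extreme point of $\partial V(\lambda)$, so the coupling supplies a new affine
piece of $V$. If there is no such $\lambda$, then $V=V'$ on $\Omega$ by
convexity. In that case \eqref{eq:legendre} shows that the best coupling in
the list is optimal.

Proposition~\ref{prop:pieces} bounds the number of iterations. For fixed $d$,
each iteration takes time polynomial in the length of the list and in the
input length. Indeed, all listed couplings are vertices of $\Pi(\mu,\nu)$, and
each tested $\lambda$ solves $d$ linear equations with coefficients of
polynomial length.
\end{proof}

\end{document}
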